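\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[nottoc]{tocbibind}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}'}
\newcommand{\K}{\mathcal{K}}

\title{A short proof of the Choffrut--Nobili--Otto estimate for the
non-stationary Stokes equation in the strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For the non-stationary Stokes equation between two no-slip plates, with a
horizontally band-limited force, Choffrut, Nobili and Otto proved maximal
regularity in a norm that interpolates, in the vertical variable, between
$L^\infty$ and $L^1(\frac{dz}{z(1-z)})$. We give a short and self-contained proof,
which takes place entirely in the strip. The pressure is determined by the force
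and by two boundary values. Both values can be read off from one scalar function,
which solves a heat equation with Dirichlet conditions. The estimates needed for
this follow from one elementary bound on exponential kernels.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\geq2$, and let the velocity $u=(u',u^z)\in\R^{d-1}\times\R$ and the pressure
$p$ be functions of $(x',z,t)$, periodic in $x'\in[0,L)^{d-1}$, that solve
\begin{equation}\label{STOKES}
\left\{\begin{array}{rcll}
\partial_tu-\Delta u+\nabla p&=&f\qquad&\mbox{for }\ 0<z<1\,,\\
\nabla\cdot u&=&0&\mbox{for }\ 0<z<1\,,\\
u&=&0&\mbox{for }\ z\in\{0,1\}\,,\\
u&=&0&\mbox{for }\ t=0\,.
\end{array}\right.
\end{equation}
Solutions are understood in the weak sense: $f,u,p,\nabla u,\nabla p$ are integrable
on bounded time intervals, and the equations hold in the sense of distributions
after extension by zero to $t<0$. Our purpose is to give a simple proof of the
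following result of Choffrut, Nobili and Otto \cite[Theorem 1]{CNO}.

\begin{theorem}[Maximal regularity in the strip]\label{th1}\ \\
There is $R_0>0$, depending only on $d$, with the following property. Let $0<R<R_0$
and let $u,p$ solve (\ref{STOKES}) with a force that is horizontally band-limited,
\begin{equation}\label{BAND}
\F f(k',z,t)=0\quad\mbox{unless}\quad1\leq R|k'|\leq4\,.
\end{equation}
Then
\begin{multline}\label{MRE}
\|(\partial_t-\partial_z^2)u'\|_{(0,1)}+\|\nabla'\nabla u'\|_{(0,1)}
+\|\partial_tu^z\|_{(0,1)}\\
+\|\nabla^2u^z\|_{(0,1)}+\|\nabla p\|_{(0,1)}\lesssim\|f\|_{(0,1)}\,.
\end{multline}
Here
\begin{equation}\label{NORM}
\|g\|_{(0,1)}=\inf_{g=g_0+g_1}\left\{\left\langle\sup_{0<z<1}|g_0|\right\rangle
+\left\langle\int_0^1|g_1|\frac{dz}{z(1-z)}\right\rangle\right\},
\end{equation}
and the infimum runs over $g_0,g_1$ that satisfy (\ref{BAND}).
\end{theorem}

The brackets denote the horizontal and long-time average, $\F$ is the Fourier
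transform in $x'$, and the constant in $\lesssim$ depends only on $d$; see Section
\ref{notations}. The proof also covers the versions of (\ref{MRE}) in which time is
integrated instead of averaged, or in which the first term of (\ref{NORM}) is the
norm of $L^\infty_z(L^1_{t,x'})$; see Remark \ref{VAR}.

Estimate (\ref{MRE}) is the linear ingredient in the bounds of \cite{CNO-Nu} on heat
transport in Rayleigh--B\'enard convection at finite Prandtl number, which are
surveyed in \cite{Nobili}. It lies outside the $L^r$ theory, $1<r<\infty$, for which
we refer to Solonnikov \cite{Sol} and Ukai \cite{Ukai} in the half space and to Abe
and Shibata \cite{AS} in the layer. Without bandedness the exponent $r=1$ behaves
badly under the no-slip condition, as shown by Desch, Hieber and Pr\"uss \cite{DHP}
in the half space and by Binz and Gaudin \cite{BG} in bounded domains.

The only earlier proof of Theorem \ref{th1} that we know is the one in
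\cite{CNO,CNO-Nu}. It cuts the solution off to obtain two half-space problems with
non-zero divergence, and solves each of them through four auxiliary boundary value
problems. The first-order problems are estimated in the forward and in the backward
direction separately, the latter by a dyadic decomposition. The heat equation takes
six estimates and a splitting into a Neumann solution and a corrector.

Two observations replace these steps. The first concerns the equation. With
$A=(-\Delta')^{1/2}$, the function
\[
\partial_zu^z+(1-2z)Au^z
\]
vanishes on both plates, and its vertical derivative there equals
$\partial_zp-f^z$. It solves a heat equation in which the unknown boundary values of
the pressure are felt only at relative order $R$. This bounds the pressure, and then
(\ref{STOKES}) is just a heat equation for $u$. The second observation concerns the
norm. Every kernel dominated by $\ell^{-1}e^{-|z-y|/\ell}$ acts boundedly on it,
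uniformly in $\ell$. No cancellation at the plates is required, so one lemma handles
all the integral operators that occur.

Several ingredients are borrowed. The fact that $(\partial_z+A)u^z$ solves a
Dirichlet heat problem in the half space is due to Ukai \cite{Ukai}. Together with
the factorization $\Delta=(\partial_z-A)(\partial_z+A)$, it is also the basis of
\cite{CNO}; the function above interpolates linearly between Ukai's unknowns for the
two plates. From \cite{CNO} we also take the use of the vertical derivative of this
unknown at the plate, and the absorption of error terms for small $R$. The splitting
in Lemma \ref{kernel} is a continuous form of the dyadic one used there for the
backward first-order problem. Separating the pressure into a forced and a harmonic
part is classical; see for instance \cite{MMP}. No result of these papers is used in
the proof.

\section{Maximal regularity in the strip}

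\subsection{From the unit strip to unit wave numbers}\label{red}

We first note that the solution inherits the bandedness of $f$. Convolving $u,p,f$ in
time with a smooth probability density supported in $(0,\varepsilon)$ produces
another solution, which we call \emph{mollified}. Each horizontal Fourier coefficient
$\hat u$ of its velocity is smooth in $t$ with values in $W^{2,1}_z$, because the
equation expresses $\partial_z^2\hat u$ through the other terms. For $k'$ outside the
band, testing with the conjugate of $\hat u$ gives
$\frac{d}{dt}\int|\hat u|^2dz\leq0$, so $\hat u=0$. Letting $\varepsilon\to0$, we see
that $u$, and hence $\nabla p$, satisfies (\ref{BAND}). So does $p$, after
subtraction of a function of $t$.

Next we replace $u,p,f$ by $R^{-2}u,R^{-1}p,f$, evaluated at $(Rx',Rz,R^2t)$. This
preserves the equations and every term of (\ref{MRE}). The strip, the band and the
measure $\frac{dz}{z(1-z)}$ become
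\[
0<z<H:=\frac1R\,,\qquad1\leq|k'|\leq4\,,\qquad
\frac{dz}{\delta(z)}\quad\mbox{with}\quad\delta(z):=z\Big(1-\frac zH\Big)\,.
\]
From now on we use these variables and assume $H\geq1$. Functions of $(x',z,t)$,
including the pieces of a decomposition, are always band-limited, integrable on
bounded time intervals, and zero for $t<0$.

In order to absorb only finite quantities, we introduce a time horizon $T$. Let
$\langle\cdot\rangle_T$ be the average over $x'$ and $0<t<T$, let
$\langle\cdot\rangle_\infty=\limsup_{T\to\infty}\langle\cdot\rangle_T$, and set
\begin{equation}\label{NORMT}
\|g\|_{[T]}=\inf_{g=g_0+g_1}\left\{\left\langle\sup_{0<z<H}|g_0|\right\rangle_T
+\left\langle\int_0^H|g_1|\frac{dz}{\delta}\right\rangle_T\right\},
\qquad0<T\leq\infty\,.
\end{equation}
For $T=\infty$ this is (\ref{NORM}). We write $\|\cdot\|$ for $\|\cdot\|_{[T]}$.
Unless stated otherwise, estimates hold for every $T\in(0,\infty]$, with constants
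independent of $T$ and $H$.

The operators $\nabla'$, $A$ and $A^{-1}$ act on band-limited functions as horizontal
convolutions with fixed integrable kernels (Section \ref{prel}). They are therefore
bounded for $\|\cdot\|$, as is multiplication by a bounded function of $z$. We use
this without further mention.

\subsection{The pressure estimate}

The substance of Theorem \ref{th1} is the bound on its last term.

\begin{proposition}[Pressure estimate]\label{pr1}\ \\
There is $H_0\geq1$, depending only on $d$, such that for $H\geq H_0$
\[
\|\nabla p\|\lesssim\|f\|\,.
\]
\end{proposition}

We write $\Delta p=\nabla\cdot f$ as a first-order system. Set
\begin{equation}\label{q}
q:=\partial_zp-f^z=-(\partial_t-\Delta)u^z\,,\qquad\phi_\pm:=\tfrac12(q\pm Ap)\,.
\end{equation}
Then $q=\phi_++\phi_-$ and $Ap=\phi_+-\phi_-$. Moreover
\begin{equation}\label{phi}
\partial_zq=A^2p+\nabla'\cdot f'\,,\qquad\mbox{hence}\qquad
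(\partial_z\mp A)\phi_\pm=\tfrac12(\nabla'\cdot f'\pm Af^z)\,.
\end{equation}
The equation for $\phi_-$ is to be solved upwards from $z=0$, and the one for
$\phi_+$ downwards from $z=H$. Thus the quantity to be estimated is
\[
m_T:=\big\langle|\phi_-(\cdot,0,\cdot)|+|\phi_+(\cdot,H,\cdot)|\big\rangle_T\,.
\]
It is finite for $T<\infty$, since $\phi_\pm$ and $\partial_z\phi_\pm$ are
integrable.

\subsection{Proof of Proposition \ref{pr1}}

We need three facts about scalar functions, whose proofs are given in Section
\ref{tec}.

\begin{lemma}\label{first}\ \\
If $(\partial_z+A)\phi=g$ and $a=\phi(\cdot,0,\cdot)$, then
\[
\|\phi\|\lesssim\|g\|+\langle|a|\rangle_T\,,\qquad
\Big\|\frac zH\,\phi\Big\|\lesssim\|g\|+\frac1H\langle|a|\rangle_T\,.
\]
\end{lemma}

\begin{lemma}\label{heat}\ \\
If $w$ is a weak solution of $(\partial_t-\Delta)w=g$ with $w=0$ for $z\in\{0,H\}$
and for $t=0$, then
\[
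\|w\|+\|\partial_zw\|\lesssim\|g\|\,.
\]
\end{lemma}

\begin{lemma}\label{trace}\ \\
If $T<\infty$ and $\partial_zg$ is integrable on bounded time intervals, then
\[
\langle|g(\cdot,z,\cdot)|\rangle_T\leq\|g\|\qquad\mbox{for }z\in\{0,H\}\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr1}]\ \\
Put $\psi_-:=\frac zH\phi_-$ and $\psi_+:=(1-\frac zH)\phi_+$. We apply Lemma
\ref{first} to (\ref{phi}); for $\phi_+$ we first reflect $z\mapsto H-z$, which
preserves the norm. This gives
\begin{equation}\label{psi}
\|\phi_\pm\|\lesssim\|f\|+m_T\,,\qquad\|\psi_\pm\|\lesssim\|f\|+\frac{m_T}H\,.
\end{equation}
The first bound controls $Ap$ and $q$, hence $\nabla p$. With Lemma \ref{heat} for
$(\partial_t-\Delta)u=f-\nabla p$ we obtain
\begin{equation}\label{cond}
\|\nabla p\|+\|\partial_zu\|\lesssim\|f\|+m_T\,.
\end{equation}
We claim that
\begin{equation}\label{key}
m_T\lesssim\|f\|+\frac{m_T}H\qquad\mbox{for }T<\infty\,.
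\end{equation}
Granted this, for $H\geq H_0(d)$ we can absorb the last term and get
$m_T\lesssim\|f\|_{[T]}$. This extends to $T=\infty$, because
$\limsup_{T\to\infty}\|f\|_{[T]}\leq\|f\|_{[\infty]}$, as one sees by keeping a
decomposition of $f$ fixed. The proposition then follows from (\ref{cond}).

\medskip
\noindent\underline{Argument for (\ref{key}):}\\
Mollification does not increase $\|f\|_{[T]}$, and the mollified boundary values of
$\phi_\pm$ converge in $L^1$ as $\varepsilon\to0$. So we may assume that the solution
is mollified. Since $\partial_zu^z=-\nabla'\cdot u'$, the function $u^z$ is then
smooth in $(x',t)$ with values in $W^{3,1}_z$, and $u^z=\partial_zu^z=0$ on both
plates. Define
\[
v:=\partial_zu^z+\theta Au^z\,,\qquad\theta(z):=1-\frac{2z}H\,.
\]
On the plates $\partial_tu^z$ and $\Delta'u^z$ vanish too, so that by (\ref{q})
\begin{equation}\label{wall}
v=0\quad\mbox{and}\quad\partial_zv=\partial_z^2u^z=q=\phi_++\phi_-
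\qquad\mbox{for }z\in\{0,H\}\,.
\end{equation}
Note that $Ap+\theta q=(1+\theta)\phi_+-(1-\theta)\phi_-=2(\psi_+-\psi_-)$. Hence
(\ref{q}) and (\ref{phi}) give
\begin{align*}
(\partial_t-\Delta)v&=-\partial_zq-\theta Aq+\frac4HA\partial_zu^z\\
&=-\nabla'\cdot f'-2A(\psi_+-\psi_-)+\frac4HA\partial_zu^z\,.
\end{align*}
By Lemma \ref{heat}, (\ref{psi}) and (\ref{cond}),
\[
\|\partial_zv-\psi_+-\psi_-\|\lesssim\|f\|+\frac{m_T}H\,.
\]
By (\ref{wall}), the function $\partial_zv-\psi_+-\psi_-$ equals $\phi_-$ at $z=0$
and $\phi_+$ at $z=H$. So Lemma \ref{trace} yields (\ref{key}).
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Take $R_0=1/H_0$ and $T=\infty$. Proposition \ref{pr1} and Lemma \ref{heat}, applied
to $(\partial_t-\Delta)u=f-\nabla p$, show that
\[
\|\nabla p\|+\|u\|+\|\partial_zu\|\lesssim\|f\|\,.
\]
Since $\nabla'$ is bounded, also $\|\nabla'\nabla u\|\lesssim\|f\|$. The remaining
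terms of (\ref{MRE}) are estimated, one after the other, from
\begin{gather*}
(\partial_t-\partial_z^2)u=f-\nabla p+\Delta'u\,,\qquad
\partial_z^2u^z=-\nabla'\cdot\partial_zu'\,,\\
\partial_tu^z=(\partial_t-\partial_z^2)u^z+\partial_z^2u^z\,.
\end{gather*}
This proves the theorem.\qed

\section{Proof of the technical lemmas}\label{tec}

Lemmas \ref{first} and \ref{heat} both come from the next statement. For
$\xi\in\R^{d-1}$, $r\in\R$ and $\ell>0$ let
\[
\rho(\xi):=(1+|\xi|)^{-d}\,,\qquad E_\ell(r):=\frac1\ell e^{-|r|/\ell}\,.
\]
Note that $\rho$ is integrable, that $\int_\R E_\ell=2$, and that
$E_\ell(r)\leq1/|r|$.

\begin{lemma}\label{kernel}\ \\
Let $\mu$ be a positive measure on $[0,\infty)$ with total mass $\lesssim1$, and let
\[
\K g(x',z,t)=\int\!\!\int_{\R^{d-1}}\!\int_0^H
K_s(\xi,z,y)\,g(x'-\xi,y,t-s)\,dy\,d\xi\,\mu(ds)\,,
\]
where $|K_s(\xi,z,y)|\lesssim\rho(\xi)E_{\ell(s)}(z-y)$ for some $\ell(s)>0$. Then
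$\|\K g\|\lesssim\|g\|$.
\end{lemma}

\begin{proof}
Call a pair $(z,y)$ \emph{near} if $\delta(y)\leq2\delta(z)$, and \emph{far}
otherwise. Since $|\delta'|\leq1$, a far pair satisfies
$|z-y|\geq\delta(y)-\delta(z)\geq\delta(y)/2$, and so
$E_\ell(z-y)\leq2/\delta(y)$. Therefore, for every $\ell>0$ and every function
$b\geq0$ on $(0,H)$,
\begin{align}
\sup_z\int_0^HE_\ell(z-y)b(y)\,dy&\leq2\sup b\,,\label{S1}\\
\sup_z\int_{\rm far}E_\ell(z-y)b(y)\,dy&\leq2\int_0^Hb\,\frac{dy}\delta\,,\label{S2}\\
\int_0^H\!\!\int_{\rm near}E_\ell(z-y)b(y)\,dy\,\frac{dz}{\delta(z)}
&\leq4\int_0^Hb\,\frac{dy}\delta\,.\label{S3}
\end{align}
In (\ref{S3}) we used $1/\delta(z)\leq2/\delta(y)$ and integrated in $z$ first.

Split $\K=\K^{\rm far}+\K^{\rm near}$ by restricting the kernel to the two kinds of
pairs. Given $g=g_0+g_1$, we decompose
\[
\K g=(\K g_0+\K^{\rm far}g_1)+\K^{\rm near}g_1\,.
\]
Both pieces are band-limited, because all three operators are convolutions in $x'$.
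With $h(x',t):=\sup_z|g_0|+\int_0^H|g_1|\frac{dz}\delta$, the inequalities
(\ref{S1})--(\ref{S3}) give, at the point $(x',t)$,
\begin{multline*}
\sup_z|\K g_0+\K^{\rm far}g_1|+\int_0^H|\K^{\rm near}g_1|\frac{dz}\delta\\
\lesssim\int\!\!\int_{\R^{d-1}}\rho(\xi)\,h(x'-\xi,t-s)\,d\xi\,\mu(ds)\,.
\end{multline*}
As $h$ vanishes for $t<0$, the average $\langle\cdot\rangle_T$ of the right-hand side
is $\lesssim\langle h\rangle_T$ for every finite $T$, and hence also for $T=\infty$.
It remains to take the infimum over the decompositions of $g$.
\end{proof}

We shall also use that $e^{-sA}$ and $e^{s\Delta'}$, $s\geq0$, act on band-limited
functions as convolutions over $\R^{d-1}$, with kernels $P_s$ and $Q_s$ such that
\begin{equation}\label{PQ}
|P_s(\xi)|+|Q_s(\xi)|\lesssim e^{-s/2}\rho(\xi)\,.
\end{equation}
This is checked in Section \ref{prel}.

\subsection{Proof of Lemma \ref{first}}

Solving the ordinary differential equation for each Fourier coefficient, we find
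\[
\phi(\cdot,z,t)=e^{-zA}a(\cdot,t)+\int_0^ze^{-(z-y)A}g(\cdot,y,t)\,dy\,.
\]
By (\ref{PQ}), Lemma \ref{kernel} applies to the integral, with $\ell=2$ and with
$\mu$ the unit mass at $s=0$. So the integral, and also its product with
$z/H\leq1$, has norm $\lesssim\|g\|$. Again by (\ref{PQ}), we have
$\sup_z(1+z)|e^{-zA}a|\lesssim\rho*|a|$ pointwise in $(x',t)$. Choosing $g_1=0$ in
(\ref{NORMT}), we conclude that
$\|e^{-zA}a\|+\|ze^{-zA}a\|\lesssim\langle|a|\rangle_T$.\qed

\subsection{Proof of Lemma \ref{heat}}

Let $G_s(z,y)$ be the Dirichlet heat kernel of the interval $(0,H)$. Taking Fourier
coefficients in $x'$ and sine coefficients in $z$, we obtain Duhamel's formula
\[
w(\cdot,z,t)=\int_0^\infty\!\!\int_0^HG_s(z,y)\,e^{s\Delta'}g(\cdot,y,t-s)\,dy\,ds\,.
\]
For $j=0,1$ we have the standard bound (Section \ref{hk})
\begin{equation}\label{G}
|\partial_z^jG_s(z,y)|\lesssim s^{-j/2}(1+\sqrt s)\,E_{\sqrt s}(z-y)\,.
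\end{equation}
In view of (\ref{PQ}), the map $g\mapsto\partial_z^jw$ is therefore covered by Lemma
\ref{kernel}, with $\ell(s)=\sqrt s$ and the finite measure
$\mu(ds)=s^{-j/2}(1+\sqrt s)e^{-s/2}ds$.\qed

\subsection{Proof of Lemma \ref{trace}}

The function $z\mapsto\langle|g(\cdot,z,\cdot)|\rangle_T$ is continuous on $[0,H]$.
Let $g=g_0+g_1$, and suppose that the value of this function at one of the plates
exceeds $\langle\sup_z|g_0|\rangle_T$. Then $\langle|g_1(\cdot,z,\cdot)|\rangle_T$ is
bounded below by a positive constant near that plate. Since $1/\delta$ is not
integrable there, $\langle\int_0^H|g_1|\frac{dz}\delta\rangle_T=\infty$. So for every
decomposition, the value at the plate is at most the sum in (\ref{NORMT}).\qed

\begin{remark}\label{VAR}
The same proof gives the other forms of (\ref{MRE}) that appear in \cite{CNO}. To
integrate over $t>0$ instead of averaging, omit the factor $1/T$ in
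$\langle\cdot\rangle_T$ throughout. To work with $L^\infty_z(L^1_{t,x'})$, replace
the first term in (\ref{NORMT}) by $\sup_z\langle|g_0|\rangle_T$, and for $T=\infty$
by the upper limit of this quantity. In Lemma \ref{kernel}, one then averages
$|\K g_0|$ before applying (\ref{S1}). The bounds on $\K^{\rm far}g_1$ and
$e^{-zA}a$ remain valid because
$\sup_z\langle\cdot\rangle_T\leq\langle\sup_z\cdot\rangle_T$. The proof of Lemma
\ref{trace} works with $\sup_z\langle|g_0|\rangle_T$ in place of
$\langle\sup_z|g_0|\rangle_T$, and nothing else changes.
\end{remark}

\section{Appendix}

\subsection{Horizontal multipliers}\label{prel}

Fix $\chi\in C_c^\infty(\{\frac34<|k'|<5\})$ with $\chi=1$ for $1\leq|k'|\leq4$. Let
$\sigma(k')$ be smooth away from the origin, and put
\[
K(\xi)=(2\pi)^{1-d}\int_{\R^{d-1}}\chi(k')\sigma(k')e^{ik'\cdot\xi}\,dk'\,.
\]
By Fourier inversion, $K*e^{ik'\cdot x'}=\sigma(k')e^{ik'\cdot x'}$ for $k'$ in the
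band. Thus, whatever the period, the multiplier $\sigma$ acts on band-limited
functions as convolution with $K$ over $\R^{d-1}$. Integrating by parts $d$ times, we
get $|K|\lesssim\|\chi\sigma\|_{C^d}\,\rho$. This applies to $\nabla'$, $A$ and
$A^{-1}$. For $\sigma=e^{-s|k'|}$ and $\sigma=e^{-s|k'|^2}$ we have
$\|\chi\sigma\|_{C^d}\lesssim(1+s)^de^{-9s/16}\lesssim e^{-s/2}$, which proves
(\ref{PQ}).

\subsection{Heat kernel of the interval}\label{hk}

With $\Gamma_s(r)=(4\pi s)^{-1/2}e^{-r^2/(4s)}$, the method of images gives
\[
G_s(z,y)=\sum_{n\in\Z}\big(\Gamma_s(z-y-2nH)-\Gamma_s(z+y-2nH)\big)\,.
\]
For $z,y\in(0,H)$, each argument $r=z\pm y-2nH$ satisfies $|r|\geq|z-y|$. Hence
\[
|\partial_r^j\Gamma_s(r)|\lesssim s^{-(1+j)/2}e^{-2|r|/\sqrt s}
\leq s^{-j/2}E_{\sqrt s}(z-y)\,e^{-|r|/\sqrt s}\,.
\]
The arguments form two arithmetic progressions of step $2H\geq2$, so the sum of
$e^{-|r|/\sqrt s}$ over all of them is $\lesssim1+\sqrt s$. This proves (\ref{G}).

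\section{Notations}\label{notations}

\underline{Averages:}
\[
\langle g\rangle_T=\frac1{TL^{d-1}}\int_0^T\!\!\int_{[0,L)^{d-1}}g\,dx'\,dt\,,\qquad
\langle g\rangle=\langle g\rangle_\infty=\limsup_{T\to\infty}\,\langle g\rangle_T\,.
\]
\underline{Horizontal Fourier transform:}
\[
\F g(k',z,t)=\frac1{L^{d-1}}\int_{[0,L)^{d-1}}e^{-ik'\cdot x'}g(x',z,t)\,dx'\,,
\qquad k'\in\frac{2\pi}L\Z^{d-1}\,.
\]
After the rescaling of Section \ref{red}, $L$ is replaced by $L/R$ in these formulas.

\medskip
\noindent\underline{Conventions:}\\
The operators $\nabla'$ and $\Delta'$ act in $x'$, and $A$ is the multiplier $|k'|$.
Suprema are essential suprema. We write $X\lesssim Y$ if $X\leq CY$ with $C$
depending only on $d$.

\end{document}
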